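\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{lemLimit}{Lemma 3.1}
\newtheorem*{lemInv}{Lemma 3.2}
\newtheorem*{lemWalk}{Lemma 4.1}
\newtheorem*{lemSplit}{Lemma 7.1}

\newcommand{\B}{\mathcal B}
\newcommand{\Fp}{\mathcal F_+}
\newcommand{\K}{\mathfrak K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hT}{\widehat T}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dto}{\xrightarrow[n\to\infty]{\text{\tt density}}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }

\begin{document}
\title[Rational weak mixing without regular variation]{Rational weak mixing and density convergence without regular variation}
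\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly rationally ergodic transformation is rationally weakly mixing if and only if its intrinsic weights are smooth. This is the case if it is exact, is a K-automorphism, or has a conservative, ergodic Cartesian square. In particular, every aperiodic, recurrent Markov shift is rationally weakly mixing. The variation up to time $n$ of an aperiodic, recurrent renewal sequence with partial sums $a(n)$ is $o(\sqrt{a(n)})$, and this rate is optimal. For aperiodic Markov shifts and Gibbs--Markov towers, ratio mixing holds in density on a dense hereditary ring exactly when $\liminf a(2n)/a(n)>1$.
\end{abstract}
\maketitle

\section*{\S0 Introduction: Markov shifts}

Let $(X,\B,m,T)$ be the shift of an irreducible, recurrent, aperiodic Markov chain. Fix a state $s$, normalize the stationary measure so that $m([s])=1$, and put $u_n=p^{(n)}_{s,s}$ and $a(n)=\sum_{k\le n}u_k$. If the chain has Orey's strong ratio limit property $u_{n+1}/u_n\to1$, as in Hopf's example \cite{H}, then
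\begin{equation}\tag{$\maltese$}\label{ratio}
\frac{m(A\cap T^{-n}B)}{u_n}\longrightarrow m(A)m(B)
\end{equation}
for cylinder sets $A,B$ (\cite{O}, \cite{Kr}). When $m$ is infinite, weakly wandering sets \cite{HK} prevent \eqref{ratio} from holding for all measurable subsets of any set of positive measure.

Aaronson \cite{A2} introduced {\it rational weak mixing}, an averaged form of \eqref{ratio} which does apply to measurable sets. He proved that
\begin{itemize}
\item the shift is rationally weakly mixing if and only if $u$ is {\it smooth}, meaning that $\sum_{k\le n}|u_k-u_{k+1}|=o(a(n))$ (\cite[theorem 8.1]{A2});
\item a rationally weakly mixing transformation satisfies \eqref{ratio} in density on a dense hereditary ring, provided its weights are asymptotic to a regularly varying sequence of index in $(-1,0]$ (\cite[theorem A]{A2}).
\end{itemize}

Smoothness is known when $a(n)$ is regularly varying of positive index, and under certain other restrictions on the lifetime distribution (\cite{GL}, \cite{A2}, \cite{A3}). Whether every aperiodic, recurrent renewal sequence is smooth, even along a subsequence, is left open in \cite{A3}. That paper also records the stronger conjecture, from \cite[\S1.6]{Ki}, that $\sum_k|u_k-u_{k+1}|$ is always finite. For other transformations, rational weak mixing has been derived from local or ratio limit theorems (\cite{A2}, \cite{AN}, \cite{AS}, \cite{A4}) or by explicit construction (\cite{DGPS}, \cite{Ad}).

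Here we remove the smoothness hypothesis from the first of Aaronson's theorems, as a special case of a general criterion for rational weak mixing. We find the optimal bound for the variation of $u$, which shows that the bounded variation conjecture is false. In the second theorem we replace regular variation by a lower bound. For Markov shifts and Gibbs--Markov towers, this gives a necessary and sufficient condition in terms of $a(n)$ alone.

\subsection*{Organization of the paper}
Definitions and quoted facts are in \S1 and the results are in \S2. The criteria for rational weak mixing (theorem A) are proved in \S3. Renewal sequences (theorem B) occupy \S4 and \S5, which can be read independently of \S3. Density convergence (theorem C) is treated in \S6, and is applied to Markov shifts and towers (theorem D) in \S7. In \S8 we discuss the limits of the results.

\section*{\S1 Definitions and preliminaries}

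\subsection*{Notation}
Throughout, $(X,\B,m,T)$ is a conservative, ergodic, measure preserving transformation of a $\sigma$-finite standard space. It need not be invertible. We write $\Fp$ for the sets of finite positive measure, $\mathcal C_+$ for the sets of positive measure in a collection $\mathcal C$, $\hT$ for the transfer operator, and $S_n(g)=\sum_{k<n}g\circ T^k$. The letter $\K$ denotes an infinite subset of $\N$, and is omitted when $\K=\N$.

We write $x_n\dto L$ if $x_n\to L$ outside some set of integers of zero density. This follows from $\frac1N\sum_{n\le N}|x_n-L|\to0$.

\subsection*{Weights}
A {\it weight} is a bounded sequence $u_n\ge0$ with divergent sum. We write $u\approx v$ if $\sum_{k<n}|u_k-v_k|=o(\sum_{k<n}u_k)$. We call $u$ {\it $\K$-smooth} if $\sum_{k<n}|u_k-u_{k+1}|=o(\sum_{k<n}u_k)$ along $\K$. The {\it intrinsic weight} of $F\in\Fp$ and its partial sums are
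$$u_n(F)=\frac{m(F\cap T^{-n}F)}{m(F)^2},\qquad a_n(F)=\sum_{k<n}u_k(F).$$

\subsection*{Weak rational ergodicity and rational weak mixing}
The transformation $T$ is {\it weakly rationally ergodic along $\K$} if for some $F\in\Fp$ and all measurable $A,B\subset F$,
\begin{equation}\tag{$\star$}\label{wre}
\frac1{a_n(F)}\sum_{k<n}m(A\cap T^{-k}B)\xrightarrow[n\to\infty,\ n\in\K]{}m(A)m(B).
\end{equation}
Such sets $F$, together with the null sets, form the collection $R_\K(T)$. The transformation is {\it rationally weakly mixing along $\K$} if for some $F\in\Fp$ and all measurable $A,B\subset F$,
\begin{equation}\tag{$\bigstar$}\label{rwm}
\frac1{a_n(F)}\sum_{k<n}|m(A\cap T^{-k}B)-m(A)m(B)u_k(F)|\xrightarrow[n\to\infty,\ n\in\K]{}0.
\end{equation}

We use the following facts from \cite{A2} (\S1, proposition 0, and corollary E with its proof). The first two go back to \cite{FL} and \cite{A1}.
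\begin{itemize}
\item[(F1)] A set $F\in\Fp$ belongs to $R_\K(T)$ if and only if $\{S_n(1_F)/a_n(F):n\in\K\}$ is uniformly integrable on $F$.
\item[(F2)] If $T$ is weakly rationally ergodic along $\K$, then $R_\K(T)$ is a {\it hereditary ring}: it is closed under finite unions and measurable subsets. The sequences $a_n(F)$, $F\in R_\K(T)_+$, are asymptotic to one another along $\K$. We denote any one of them by $a_n(T)$, the {\it return sequence}.
\item[(F3)] If $T$ is rationally weakly mixing along $\K$, then it is weakly rationally ergodic along $\K$. Moreover \eqref{rwm} holds, and $u(F)$ is $\K$-smooth, for all $A,B\in R_\K(T)$ and $F\in R_\K(T)_+$.
\item[(F4)] Rational weak mixing along $\K$ passes to the natural extension $\widetilde T$, and sets in $R_\K(T)$ lift to sets in $R_\K(\widetilde T)$.
\end{itemize}
Suppose that $T$ is weakly rationally ergodic along $\K$. By (F2), \eqref{wre} holds for all $A,B\in R_\K(T)$. By (F1), $T^{-1}R_\K(T)\subset R_\K(T)$. Hence $X$ is an increasing union of sets in $R_\K(T)$; that is, this ring is {\it dense}.

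We also use uniqueness of the invariant measure (\cite[chapter 1]{A}): an invariant measure bounded by a multiple of $m$ is a multiple of $m$.

\subsection*{Exactness and pointwise dual ergodicity}
The transformation $T$ is {\it exact} if $\bigcap_nT^{-n}\B$ is trivial. By Lin's theorem \cite{L}, this means that $\|\hT^ng\|_1\to0$ for all $g\in L^1(m)$ with $\int g\,dm=0$. A {\it K-automorphism} is the natural extension of an exact measure preserving transformation of a $\sigma$-finite space.

The transformation is {\it pointwise dual ergodic} if there are constants $a_n$ with $\frac1{a_n}\sum_{k<n}\hT^kg\to\int g\,dm$ a.e.\ for all $g\in L^1(m)$. It is then weakly rationally ergodic, with $a_n(T)\sim a_n$ (\cite[\S3.7]{A}).

\subsection*{Renewal sequences}
The {\it recurrent renewal sequence} with lifetime distribution $f\in\mathcal P(\N)$ is $u=\sum_{k\ge0}f^{*k}$. Equivalently, $u_0=1$ and $u_n=\sum_{k=1}^nf_ku_{n-k}$ for $n\ge1$. It is {\it aperiodic} if the support of $f$ generates $\Z$, and then $u_n>0$ for large $n$. We put
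$$a(t)=\sum_{0\le k\le t}u_k,\qquad V(n)=\sum_{k=0}^n|u_k-u_{k+1}|.$$

\subsection*{Markov shifts and Gibbs--Markov towers}
By an {\it aperiodic Markov shift} we mean the one-sided stationary shift of an irreducible, recurrent, aperiodic stochastic matrix on a countable set. Its natural extension is the two-sided shift. It is exact \cite{BF} and pointwise dual ergodic, and $[s]\in R(T)$ for each state $s$ (\cite{A1}, \cite{A}).

Let $(Y,P,\tau)$ be an ergodic probability preserving transformation with a countable generating Markov partition $\alpha$. For $\eta\in(0,1)$ put $d(x,y)=\eta^{t(x,y)}$, where $t(x,y)\ge0$ is the first time at which the orbits of $x$ and $y$ lie in different atoms. As in \cite{AD}, $\tau$ is {\it Gibbs--Markov} if $\inf_{b\in\alpha}P(\tau b)>0$ and, for some $\eta$, the function $\log(dP/dP\circ\tau)$ is $d$-Lipschitz on each atom, with a uniform constant.

A {\it Gibbs--Markov tower} is the Kakutani tower $T$ over such a map with an arbitrary $\alpha$-measurable height function $Y\to\N$. Regard an atom $\Om\in\alpha$ as a subset of the base. The tower is {\it aperiodic} if $\gcd\{n\ge1:u_n(\Om)>0\}=1$. In this case $T$ is exact and pointwise dual ergodic, and $\Om\in R(T)$ (\cite[\S3]{ADU}, \cite[chapter 4]{A}).

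\section*{\S2 Results}

\begin{thmA}[{\tt criteria}]
Let $T$ be weakly rationally ergodic along $\K$. Then $T$ is rationally weakly mixing along $\K$
\begin{itemize}
\item[(i)] if and only if $u(F)$ is $\K$-smooth for every $F\in R_\K(T)_+$;
\item[(ii)] if $T\times T$ is conservative and ergodic;
\item[(iii)] if $T$ is exact or is a K-automorphism.
\end{itemize}
\end{thmA}

The ``only if'' part of (i) is contained in (F3). Part (ii) extends to infinite measures the classical fact that ergodicity of the square implies strong Ces\`aro mixing.

\begin{thmB}[{\tt renewal sequences}]\
\begin{itemize}
\item[(i)] Every aperiodic, recurrent renewal sequence satisfies $V(n)=o(\sqrt{a(n)})$. In particular it is smooth.
\item[(ii)] For any positive function $\e$ on $[1,\infty)$ with $\e(t)\to0$ as $t\to\infty$, some aperiodic, recurrent renewal sequence satisfies $V(n)>\e(a(n))\sqrt{a(n)}$ for infinitely many $n$.
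\item[(iii)] Every aperiodic, recurrent renewal sequence satisfies $u_{n+1}/u_n\dto1$.
\item[(iv)] For an aperiodic, recurrent renewal sequence, the following are equivalent:
\begin{itemize}
\item[(a)] $\liminf_{n\to\infty}a(\lambda n)/a(n)>1$ for some $\lambda>1$;
\item[(b)] $\liminf_{n\to\infty}a(\lambda n)/a(n)>1$ for every $\lambda>1$;
\item[(c)] $\liminf_{n\to\infty}nu_n/a(n)>0$.
\end{itemize}
\end{itemize}
\end{thmB}

Taking $\e(t)=t^{-1/4}$ in (ii) gives an aperiodic renewal sequence of unbounded variation. By (i) and Dyson's example (\cite[p.~55]{Ch}), smoothness does not imply the strong ratio limit property. This answers another question in \cite{A3}. When $a$ is regularly varying of index in $(0,1)$, (c) is due to Garsia and Lamperti \cite{GL}, who also identify the lower limit.

\begin{thmC}[{\tt density convergence}]\
\begin{itemize}
\item[(i)] Let $T$ be rationally weakly mixing. Suppose that $u(E)\approx v$ for some $E\in R(T)_+$ and some weight $v$ with $\liminf nv_n/a_n(T)>0$. Then
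\begin{equation}\tag{D}\label{dens}
\frac{m(A\cap T^{-n}B)}{u_n(F)}\dto m(A)m(B)\quad\forall\ A,B\in R(T),\ F\in R(T)_+.
\end{equation}
\item[(ii)] Let $T$ be a pointwise dual ergodic transformation, or the natural extension of one. Suppose that $\liminf a_{\lambda n}(T)/a_n(T)=1$ for every integer $\lambda\ge2$. Then
\begin{equation}\tag{N}\label{neg}
\begin{gathered}
\text{every set in $\B_+$ contains some $A\in\B_+$ for which}\\
\{n:m(A\cap T^{-n}A)=0\}\ \text{has upper density one.}
\end{gathered}
\end{equation}
\end{itemize}
\end{thmC}

Part (i) contains \cite[theorem A]{A2}: if $v$ is regularly varying of index $s\in(-1,0]$, then $nv_n/a_n(T)\to1+s$ by Karamata's theorem. Property \eqref{neg} excludes density convergence in \eqref{ratio}, with any normalization, on any hereditary collection containing a set of positive measure.

\begin{thmD}[{\tt dichotomy}]
Let $T$ be an aperiodic Markov shift, an aperiodic Gibbs--Markov tower, or the natural extension of either.
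\begin{itemize}
\item[(i)] $T$ is rationally weakly mixing.
\item[(ii)] If $\liminf a_{2n}(T)/a_n(T)>1$, then \eqref{dens} holds. Otherwise \eqref{neg} holds.
\item[(iii)] In the Markov case there is always a set of zero density outside which \eqref{ratio} holds for all cylinder sets.
\end{itemize}
\end{thmD}

No condition is imposed on the tail of the height function. In \cite[\S9]{A2}, its truncated mean is assumed to be regularly varying with index in $(0,1)$.

\section*{\S3 Proof of theorem A}

Write $R=R_\K(T)$ and $a_N=a_N(T)$. Given a set $W$ of non-negative integers and a free ultrafilter $\omega$ on $\K$, define
$$\Lambda(A,B)=\lim_{N\to\omega}\frac1{a_N}\sum_{n\in W,\ n<N}m(A\cap T^{-n}B)\qquad(A,B\in R).$$
This is additive in each variable and satisfies $\Lambda(T^{-1}A,T^{-1}B)=\Lambda(A,B)$. By \eqref{wre},
$$0\le\Lambda(A,B)\le m(A)m(B).$$

\begin{lemLimit}
There is a $T\times T$-invariant measure $\xi\le m\times m$ with $\xi(A\times B)=\Lambda(A,B)$ for $A,B\in R$. If $\xi$ is a multiple of $m\times m$ for every $W$ and $\omega$, then $T$ is rationally weakly mixing along $\K$.
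\end{lemLimit}

\begin{proof}
The function $\Lambda$ defines a finitely additive measure on the ring generated by the rectangles $A\times B$ with $A,B\in R$. It is dominated by $m\times m$, so it is countably additive. Since $R$ is hereditary and exhausts $X$, it extends uniquely to a measure $\xi\le m\times m$ on $\B\otimes\B$. Uniqueness gives the invariance.

Fix $A,B\in R$ and $F\in R_+$, and put $c_n=m(A\cap T^{-n}B)-m(A)m(B)u_n(F)$. Under the hypothesis, for every $W$ and $\omega$,
$$\lim_{N\to\omega}\frac1{a_N}\sum_{n\in W,\ n<N}c_n=\Lambda(A,B)-\frac{m(A)m(B)}{m(F)^2}\Lambda(F,F)=0.$$
Apply this to $W=\{n:c_n>0\}$ and to its complement. We find that $\frac1{a_N}\sum_{n<N}|c_n|\to0$ along every $\omega$, and hence along $\K$.
\end{proof}

\begin{lemInv}
Suppose that $p\ge1$, that $T^p$ is ergodic, and that $\Lambda(A,T^{-p}B)=\Lambda(A,B)$ for all $A,B\in R$. Then $\xi$ is a multiple of $m\times m$.
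\end{lemInv}

\begin{proof}
For $A\in R$, the measure $B\mapsto\xi(A\times B)$ is $T^p$-invariant and bounded by $m(A)m$. As $T^p$ is conservative and ergodic, $\xi(A\times B)=\nu(A)m(B)$, where $\nu(A)=\xi(A\times F)/m(F)$ for a fixed $F\in R_+$. The measure $\nu$ is at most $m$, and it is $T$-invariant because $\xi$ is $T\times T$-invariant. So $\nu$ is a multiple of $m$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By uniqueness of the invariant measure for $T\times T$, each $\xi$ is a multiple of $m\times m$. Apply lemma 3.1.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Suppose that $u(F)$ is $\K$-smooth for all $F\in R_+$. Then $T^2$ is ergodic. Otherwise there would be a set $E$ with $T^{-1}E=X\setminus E$. For $F\in R_+$ contained in $E$, the weight $u(F)$ would vanish at odd times and so would not be $\K$-smooth.

Fix $W$ and $\omega$, and set $\delta(A,B)=\Lambda(A,T^{-1}B)-\Lambda(A,B)$. For $F\in R_+$ and $j=0,1$,
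$$|\delta(F,T^{-j}F)|\le m(F)^2\lim_{N\to\omega}\frac1{a_N}\sum_{n<N}|u_{n+j+1}(F)-u_{n+j}(F)|=0.$$
A bi-additive function on a ring of sets which vanishes on the diagonal is antisymmetric. This is seen first for disjoint sets by expanding their union, and then in general by splitting. Applying it to $\delta(A,T^{-1}B)$ and then to $\delta(A,B)$ gives
$$\delta(A,T^{-1}B)=-\delta(B,T^{-1}A)=\delta(T^{-1}A,B).$$
Replacing $B$ by $T^{-1}B$, we obtain $\delta(A,T^{-2}B)=\delta(T^{-1}A,T^{-1}B)=\delta(A,B)$.

Thus the bounded sequence $x_j=\Lambda(A,T^{-j}B)$ has $2$-periodic increments. So $x_{j+2}-x_j$ is constant, and must be zero. Lemma 3.2 with $p=2$ and lemma 3.1 complete the proof.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Suppose first that $T$ is exact. Let $F\in R_+$ and $g=1_F-1_{T^{-1}F}$. Fix $k\ge1$ and let $\sigma$ be the sign of $\hT^kg$. For $n\ge k$,
\begin{align*}
m(F)^2|u_n(F)-u_{n-1}(F)|&=\Big|\int\hT^kg\cdot1_F\circ T^{n-k}\,dm\Big|\\
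&\le\int\sigma\,\hT^kg\cdot1_F\circ T^{n-k}\,dm
=\int g\,(\sigma\circ T^k)\cdot1_F\circ T^n\,dm.
\end{align*}
The function $g\,(\sigma\circ T^k)$ is a difference of indicators of subsets of $F\cup T^{-1}F\in R$. Its integral is $\|\hT^kg\|_1$. By \eqref{wre},
$$\limsup_{N\to\infty,\ N\in\K}\frac1{a_N}\sum_{n=1}^N|u_n(F)-u_{n-1}(F)|\le\frac{\|\hT^kg\|_1}{m(F)}.$$
The right side tends to $0$ as $k\to\infty$ by Lin's theorem. So $u(F)$ is $\K$-smooth and (i) applies.

Now let $T$ be the natural extension of the exact transformation $(Y,\mu,\tau)$, with factor map $\Phi$. By the exact case and (F4), it is enough to show that $\tau$ is weakly rationally ergodic along $\K$.

Choose $G\subset Y$ of finite measure and $F\in R_+$ with $F\subset\Phi^{-1}G$. By Hopf's ratio ergodic theorem, $\sup_nS_n(1_G\circ\Phi)/S_n(1_F)$ is finite a.e.\ on $F$. It is therefore bounded on some $F'\subset F$ of positive measure. By (F1), $\{S_n(1_G\circ\Phi)/a_n:n\in\K\}$ is uniformly integrable on $F'$.

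Let $h$ be the density of $m|_{F'}\circ\Phi^{-1}$ with respect to $\mu$. Choose $c>0$ so that $G'=\{h>c\}\subset G$ has positive measure. Then the sums $\frac1{a_n}\sum_{k<n}1_{G'}\circ\tau^k$, $n\in\K$, are uniformly integrable on $G'$. Also $\Phi^{-1}G'$ contains $F'\cap\Phi^{-1}G'\in R_+$, so $a_n(G')/a_n$ is bounded below along $\K$. By (F1), $G'\in R_\K(\tau)$.
\end{proof}

\section*{\S4 Variation and ratios of renewal sequences}

For a sequence $x$ on $\Z$ write $\Delta x(n)=x(n)-x(n-1)$. For a probability $g$ on $\Z$ put $D_k(g)=\|\Delta g^{*k}\|_1$. This is at most $2$ and is non-increasing in $k$. The bound $D_k(g)=O(k^{-1/2})$ for strongly aperiodic $g$ is classical in coupling theory (see \cite{Li}). We include a proof of the refinement that we need.

\begin{lemWalk}
Let $g$ be a probability on $\{0,1,2,\dots\}$ with $g_0>0$ and $\sum n^2g_n=\infty$, whose support generates $\Z$. Then $\sqrt k\,D_k(g)\to0$.
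\end{lemWalk}

\begin{proof}
Let $h$ be $g$ conditioned on $[0,M]$. Take $M$ so large that $p=g([0,M])\ge\frac12$ and the support of $h$ generates $\Z$. Let $\mu$ and $\sigma^2$ be the mean and variance of $h$. We claim that, with an absolute constant $C_0$,
\begin{equation}\tag{4.1}\label{carlson}
D_k(h)\le\frac{C_0}{\sigma\sqrt k}\quad\text{for all large }k.
\end{equation}

The function $\psi(\theta)=\sum_nh_ne^{i(n-\mu)\theta}$ satisfies $|\psi'(\theta)|\le\sigma^2|\theta|$. For some $\delta>0$ we have $|\psi(\theta)|\le e^{-\sigma^2\theta^2/4}$ when $|\theta|\le\delta$, and $\sup_{\delta\le|\theta|\le\pi}|\psi|<1$. Put $s=\sigma\sqrt k$, $x=\Delta h^{*k}$ and
$$H(\theta)=\sum_nx(n)e^{i(n-k\mu)\theta}=(1-e^{i\theta})\psi(\theta)^k.$$
For $k\ge2$ and $|\theta|\le\delta$,
$$s|H|+|H'|\le(1+s|\theta|+s^2\theta^2)e^{-s^2\theta^2/8}.$$
On the rest of $[-\pi,\pi]$, the left side is exponentially small in $k$. By Parseval's identity, for large $k$,
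$$\sum_n\big(s^2+(n-k\mu)^2\big)x(n)^2=\frac1{2\pi}\int_{-\pi}^\pi\big(s^2|H|^2+|H'|^2\big)d\theta\le\frac Cs$$
with $C$ absolute. Since $\sum_n(s^2+(n-k\mu)^2)^{-1}\le\pi/s+1/s^2$, the Cauchy--Schwarz inequality gives \eqref{carlson}.

Write $g=ph+(1-p)g'$ with $g'$ a probability, and expand $g^{*k}$ binomially. The terms with fewer than $k/4$ factors $h$ have total mass at most $e^{-k/8}$. Hence
$$D_k(g)\le D_{\lceil k/4\rceil}(h)+2e^{-k/8},$$
and $\limsup\sqrt kD_k(g)\le2C_0/\sigma$. Finally, $\sigma^2\ge g_0\sum_{n\le M}n^2g_n\to\infty$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of theorem {\rm B(i)}]
If $f$ has finite mean, then $V$ is bounded (\cite{EFP}; see \cite[\S1.6]{Ki}). So assume that the mean is infinite. Let $g=\frac12(\delta_0+f)$. Then $\sum_{k\ge0}g^{*k}=2u$, and lemma 4.1 applies to $g$. Write $D_j=D_j(g)$.

Fix $N$ and put $P_j=g^{*j}([0,N])$. Then $0\le P_j\le1$ and $\sum_jP_j=2a(N)$. With $j=\lfloor k/2\rfloor$ we have $\Delta g^{*k}=g^{*j}*\Delta g^{*(k-j)}$. Both factors are supported on the non-negative integers, so
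$$\sum_{n=0}^N|\Delta g^{*k}(n)|\le P_jD_{k-j}\le P_jD_j.$$
Each $j$ arises from two values of $k$. Summing over $k$ and using the monotonicity of $D_j$, we get
$$\sum_{n=0}^N|\Delta u(n)|\le\sum_{j\ge0}P_jD_j\le\sum_{0\le j<\lceil2a(N)\rceil}D_j=o\big(\sqrt{a(N)}\big).\qedhere$$
\end{proof}

The next proof uses a single long lifetime and Baire's theorem, as does the extension of Dyson's example in \cite[proposition 8.4]{A2}.

\begin{proof}[Proof of theorem {\rm B(ii)}]
Enlarging $\e$ for large $t$, we may assume that it is continuous. The set $\mathbb P=\{f\in\mathcal P(\N):f_1>0\}$ is a Baire space in the $\ell^1$ metric. Each $u_n$ depends continuously on $f$, so
$$O_k=\{f\in\mathbb P:V(n)>\e(a(n))\sqrt{a(n)}\ \text{for some }n>k\}$$
is open. It suffices to show that each $O_k$ is dense. For this we show that, if $h\in\mathbb P$ has finite support and $0<p<1$, then $f=(1-p)h+p\delta_L\in O_k$ for all large $L$.

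The probability $q=p\sum_{i\ge0}(1-p)^ih^{*i}$ has finite variance and does not depend on $L$. By Chebyshev's inequality, there are $c>0$ and integers $n_j\ge0$ with $q^{*j}(n_j)\ge c/\sqrt j$ for all $j\ge1$. Comparison of generating functions shows that the renewal sequence of $f$ is
$$u_n=\frac1p\sum_{j\ge1}q^{*j}\big(n-(j-1)L\big).$$

Fix $J$ with $\e(J/p)<c$, and let $L\to\infty$. Then $a(JL-1)\to J/p$. For $1\le j\le J$,
$$u_{(j-1)L+n_j}\ge\frac c{p\sqrt j}\qquad\text{and}\qquad u_{jL-1}\to0.$$
The intervals $[(j-1)L+n_j,\,jL-1]$ are disjoint. Therefore
$$\liminf_{L\to\infty}V(JL-1)\ge\sum_{j=1}^J\frac c{p\sqrt j}\ge c\sqrt{J/p}>\e(J/p)\sqrt{J/p}.$$
So $f\in O_k$ for large $L$.
\end{proof}

\begin{proof}[Proof of theorem {\rm B(iii)}]
Let $\Psi(t)=t-1-\log t$, which is non-negative and vanishes only at $t=1$. Fix $M$, and choose $n_1$ so that $u_n>0$ for $n\ge n_1-M$. For $k\le M$ and $n\ge n_1$, put $r_k(n)=u_{n-k}/u_n$.

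The renewal equation gives $\sum_{k\le M}f_kr_k(n)\le1$. The sum $\sum_{n=n_1}^N\log r_k(n)$ telescopes, and it is bounded below in $N$ because $u_n\le1$. Hence
$$\limsup_{N\to\infty}\frac1N\sum_{n=n_1}^N\sum_{k\le M}f_k\Psi(r_k(n))\le1-\sum_{k\le M}f_k.$$
Keep only the term belonging to a fixed $k$ with $f_k>0$, and let $M\to\infty$. We find that $\Psi(r_k(n))\to0$ in the Ces\`aro sense, so $r_k(n)\dto1$.

The integers $k$ for which $u_{n+k}/u_n\dto1$ form a group. It contains the support of $f$, so it is $\Z$.
\end{proof}

\section*{\S5 The lower bound for renewal sequences}

Here we prove theorem B(iv). Clearly (b) implies (a). Also (c) implies (b), since it gives $a(\lambda n)-a(n)\ge c\,a(n)\sum_{n<k\le\lambda n}1/k$ for large $n$.

To deduce (c) from (a), we first bound a high convolution power of $u$ from below, and then remove the factors one at a time. Below, $c$ and $C$ are positive constants which depend only on $f$ and may change from line to line.

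Let $\vp$ have law $f$, and put
$$\bar f(t)=\Prob(\vp>t),\qquad\mu(t)=\E(\vp;\,\vp\le t),\qquad L(t)=\E(\vp\wedge t).$$
In the renewal process, let $\nu(t)$ be the number of lifetimes needed to pass time $t$, so that $\E\,\nu(t)=a(t)$. The Markov property, and Wald's identity for the truncated lifetimes, give the standard inequalities (see \cite{E})
\begin{equation}\tag{5.1}\label{basic}
a(s+t)\le a(s)+a(t),\qquad t\le a(t)L(t)\le2t\qquad(s,t>0).
\end{equation}

Assume (a). By iteration, there is $\gamma>0$ with
\begin{equation}\tag{5.2}\label{incr}
a(s)\le C(s/t)^\gamma a(t)\qquad(1\le s\le t).
\end{equation}
Fix $\kappa\ge2$ with $a(\kappa t)\ge4a(t)$ for all $t\ge1$. Since $t\bar f(t)\le L(t)$, \eqref{basic} gives
\begin{equation}\tag{5.3}\label{tail}
\bar f(t)\le\frac2{a(t)},\qquad\bar f(\kappa t)\le\frac1{2a(t)}\qquad(t\ge1).
\end{equation}
Moreover $t/a(t)\le L(t)\le\mu(\kappa t)+t\bar f(\kappa t)$. So $\mu(\kappa t)\ge t/(2a(t))$, and therefore
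\begin{equation}\tag{5.4}\label{mean}
\mu(t)\ge\frac t{2\kappa\,a(t)}\qquad(t\ge\kappa).
\end{equation}

\step{Step 1: the generating function.}
Let $\hat f(z)=\E z^\vp$ and $U(z)=\sum u_nz^n=1/(1-\hat f(z))$. We claim that for $N\ge\kappa$, $|\theta|\le\pi$ and $z=e^{-1/N+i\theta}$,
\begin{equation}\tag{5.5}\label{four}
|U(z)|\le C\,a(N)\,(1+N|\theta|)^{-\gamma}.
\end{equation}
By symmetry take $\theta\ge0$, and put $\rho=\re(1-\hat f(z))$. We always have
$$\rho\ge\E(1-e^{-\vp/N})\ge\frac{L(N)}{2N}\ge\frac1{2a(N)},$$
which settles the range $\theta\le1/N$. For $1/\kappa\le\theta\le\pi$, aperiodicity and compactness give $|U(z)|\le C$. This suffices because $a(N)\ge cN^\gamma$.

In the remaining range, $t=1/\theta$ lies in $[\kappa,N]$. As in \cite[\S2]{A3}, we use the imaginary part. When $\vp\le t$ we have $\im z^\vp\ge\vp/(6t)$. So by \eqref{mean},
$$\E(\im z^\vp;\,\vp\le t)\ge\frac{c_1}{a(t)},\qquad\text{where }c_1=\frac1{12\kappa}.$$
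Next, $(\im w)^2\le2\re(1-w)$ for $|w|\le1$. By the Cauchy--Schwarz inequality and \eqref{tail},
$$\E(|\im z^\vp|;\,\vp>t)\le\sqrt{2\rho\bar f(t)}\le2\sqrt{\rho/a(t)}.$$
Hence either $\rho\ge c_1^2/(16a(t))$ or $\im\hat f(z)\ge c_1/(2a(t))$. In both cases $|U(z)|\le Ca(t)$, and \eqref{four} follows from \eqref{incr}.

\step{Step 2: a convolution power is large on some long interval.}
Fix an integer $r$ with $r\gamma>2$. For an integer $N\ge\kappa$, put $w_n=e^{-n/N}u^{*r}(n)$. By Fourier inversion and \eqref{four},
$$|w_{n+1}-w_n|\le Ca(N)^r\int_{-\pi}^\pi\frac{|\theta|\,d\theta}{(1+N|\theta|)^{r\gamma}}\le\frac{Ca(N)^r}{N^2}.$$
On the other hand, $\sum_{n\le rN}w_n\ge e^{-r}a(N)^r$. So $w_{n_0}\ge ca(N)^r/N$ for some $n_0\le rN$. Thus there is $\delta\in(0,1)$, independent of $N$, with
\begin{equation}\tag{5.6}\label{interval}
u^{*r}(n)\ge\frac{c\,a(N)^r}N\qquad(n_0\le n\le n_0+\delta N).
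\end{equation}

\step{Step 3: $u$ charges every long interval.}
For each $M$ there is $c_M>0$ such that
\begin{equation}\tag{5.7}\label{charge}
\sum_{x\le k\le x+h}u_k\ge c_M\,a(h)\qquad\text{if }h\ge2(1+\kappa)\text{ and }0\le x\le Mh.
\end{equation}
To see this, put $t=h/(2(1+\kappa))$. By \eqref{tail}, the probability that one of the first $\nu(t)$ lifetimes exceeds $\kappa t$ is at most $a(t)\bar f(\kappa t)\le\frac12$. So, with probability at least $\frac12$, the first renewal after time $t$ lies in $(t,h/2]$.

Restart at that renewal, and repeat $J=\lceil2(1+\kappa)M\rceil$ times in all. Since $Jt\ge x$, there is a renewal in $[x,x+h/2]$ with probability at least $2^{-J}$. The expected number of renewals in $[x,x+h]$ is then at least $2^{-J}a(h/2)\ge2^{-J-1}a(h)$. This proves \eqref{charge}.

\step{Step 4: descent.}
Consider the statement
\begin{equation}\tag{$\mathrm P_j$}
\liminf_{n\to\infty}\frac{n\,u^{*j}(n)}{a(n)^j}>0.
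\end{equation}
Given a large $n$, take $N=\lfloor n/(r+1)\rfloor$ in step 2. Apply \eqref{charge} with $h=\delta N$, $x=n-n_0-\delta N\ge0$ and $M=2(r+1)/\delta$. Together with \eqref{interval} and the subadditivity of $a$, this gives
$$u^{*(r+1)}(n)\ge\frac{c\,a(N)^ra(\delta N)}N\ge\frac{c\,a(n)^{r+1}}n.$$
So $(\mathrm P_{r+1})$ holds.

The familiar identity $(U^j)'=j\hat f'\,U^{j+1}$ gives, for $j\ge1$,
$$n\,u^{*j}(n)=j\sum_{k=1}^nkf_k\,u^{*(j+1)}(n-k)\ge\mu(n/2)\min_{n/2\le i\le n}u^{*(j+1)}(i).$$
By \eqref{mean} and $a(n/2)\ge a(n)/2$, it follows that $(\mathrm P_{j+1})$ implies $(\mathrm P_j)$. Hence $(\mathrm P_1)$ holds, and this is (c).\qed

\section*{\S6 Proof of theorem C}

\begin{proof}[Proof of {\rm(i)}]
Take $a_n=a_n(E)$, and normalize $m(E)=1$. Then
$$\|S_n(1_E)\|_2^2=\sum_{|k|<n}(n-|k|)u_{|k|}(E).$$
So for $1\le n\le N$, the triangle inequality gives
$$Na_N\le\|S_{2N}(1_E)\|_2^2\le(3N/n)^2\|S_n(1_E)\|_2^2\le18N^2a_n/n.$$
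Thus there are $c>0$ and $n_1$ with $v_n\ge ca_N/N$ whenever $n_1\le n\le N$. For $A,B\in R(T)$,
$$\frac1N\sum_{n_1\le n<N}\Big|\frac{m(A\cap T^{-n}B)}{v_n}-m(A)m(B)\Big|
\le\frac1{ca_N}\sum_{n<N}|m(A\cap T^{-n}B)-m(A)m(B)v_n|.$$
The right side tends to $0$, by (F3) and because $u(E)\approx v$. The case $A=B=F$ shows that $u_n(F)/v_n\dto1$, and \eqref{dens} follows.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $T$ be pointwise dual ergodic, with non-decreasing return sequence $a_n$. Let $\Phi:(X',m')\to(X,m)$ be either the identity or the factor map from the natural extension. Let $H\subset X'$ have positive measure.

Fix a probability density $p>0$ on $X$, and put $dP=p\,dm$ and $dP'=p\circ\Phi\,dm'$. By Egorov's theorem there is $F\in\Fp$ such that $\frac1{a_n}\sum_{k<n}\hT^kp\to1$ uniformly on $F$, and such that $b:=P'(H\cap\Phi^{-1}F)>0$.

Let $\vp$ be the first return time to $F$, and put $L(M)=\int_F\vp\wedge M\,dm$. For $0\le k\le j$, let $G_{k,j}$ be the set of points whose last visit to $F$ during $[0,j]$ is at time $k$. For fixed $j$ these sets are disjoint, and
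$$P(G_{k,j})=\int_F\hT^kp\cdot1_{\{\vp>j-k\}}\,dm.$$
Summing over $k<M$ and $k\le j<k+M$ gives
$$\int_F\Big(\sum_{k<M}\hT^kp\Big)(\vp\wedge M)\,dm\le2M.$$
Hence $a_ML(M)\le3M$ for large $M$.

Fix an integer $\lambda\ge2$. Put $M=2\lambda N$ and $E_{\lambda,N}=\bigcup_{N\le n<\lambda N}T^{-n}F$. For each of the $M/2$ integers $j\in[\lambda N,M)$, we have $E_{\lambda,N}\subset\bigcup_{N\le k\le j}G_{k,j}$. Summing over these $j$, we obtain, as $N\to\infty$,
$$\frac M2P(E_{\lambda,N})\le\int_F\Big(\sum_{N\le k<M}\hT^kp\Big)(\vp\wedge M)\,dm\le\big(a_M-a_N+o(a_M)\big)L(M).$$
Therefore
$$P(E_{\lambda,N})\le6\Big(1-\frac{a_N}{a_{2\lambda N}}\Big)+o(1).$$
By hypothesis, we can choose $N_\lambda$ with $P(E_{\lambda,N_\lambda})<2^{-\lambda}b$. The set
$$A=H\cap\Phi^{-1}\Big(F\setminus\bigcup_{\lambda\ge2}E_{\lambda,N_\lambda}\Big)$$
then has positive measure. No point of $A$ returns to $A$ at a time in $\bigcup_{\lambda\ge2}[N_\lambda,\lambda N_\lambda)$, and this set of times has upper density one.
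\end{proof}

\section*{\S7 Markov shifts and Gibbs--Markov towers}

The following lemma reduces towers to renewal sequences. Its proof is a form of Nummelin splitting \cite{N}. The cone estimate is the usual one in coupling arguments for Young towers (see \cite{KKM}).

\begin{lemSplit}
Let $T$ be an aperiodic Gibbs--Markov tower, and let $\Om$ be an atom of its base, with $m$ normalized so that $m(\Om)=1$. For some $\e>0$, the sequence
$$(1,\e u_1(\Om),\e u_2(\Om),\dots)$$
is an aperiodic, recurrent renewal sequence.
\end{lemSplit}

\begin{proof}
Partition $\Om$ according to the $\alpha$-itinerary up to the first return to $\Om$, and call this partition $\beta$. The first return time of $T$ to $\Om$ is constant on each $b\in\beta$. The induced map $T_\Om$ sends $b$ bijectively onto $\Om$. Its inverse branch $v_b$ is a composition of inverse branches of $\tau$, so it contracts $d$ by a factor of at most $\eta$. Summing a geometric series shows that $\log v_b'$ is $C$-Lipschitz, where $v_b'=dm\circ v_b/dm$ and $C$ does not depend on $b$.

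Let $\mathcal C_K$ be the set of positive functions on $\Om$ whose logarithm is $K$-Lipschitz. The operator $R_bh=v_b'\cdot h\circ v_b$ maps $\mathcal C_K$ into $\mathcal C_{K'}$, where $K'=\eta K+C$. Fix $K$ with $K'<K$, and then $\e>0$ with $K'\le(1-\e e^{K'})K$.

Let $\Pi h$ be the constant function $\int_\Om h\,dm$. If $h\in\mathcal C_{K'}$, then $\Pi h\le e^{K'}\inf h$ because $d\le1$. So for $t\ge\inf\log h$, the function $t\mapsto\log(e^t-\e\Pi h)$ is defined and has derivative between $1$ and $(1-\e e^{K'})^{-1}$. Hence $h-\e\Pi h\in\mathcal C_K$. Thus $Q_b=R_b-\e\Pi R_b$ preserves $\mathcal C_K$.

For a non-empty word $w=b_1\dots b_k$ over $\beta$, let $[w]$ be its $T_\Om$-cylinder, and let $|w|$ be the sum of the return times of its letters. Then $m([w])=\int_\Om R_{b_k}\cdots R_{b_1}1\,dm$. Define
$$q(w)=\e\int_\Om R_{b_k}Q_{b_{k-1}}\cdots Q_{b_1}1\,dm\ \ge0.$$
Substituting $R_{b_i}=Q_{b_i}+\e\Pi R_{b_i}$ for $i<k$ and expanding, we get
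$$\e\,m([w])=\sum_{j\ge1}\ \sum_{w=w_1\cdots w_j}q(w_1)\cdots q(w_j).$$
Put $f_n=\sum_{|w|=n}q(w)$. Summing over the words with $|w|=n$ gives
$$\e u_n(\Om)=\sum_{j\ge1}f^{*j}(n)\qquad(n\ge1).$$
This sequence is bounded and has divergent sum, which forces $\sum_nf_n=1$. Aperiodicity holds by assumption.
\end{proof}

\begin{proof}[Proof of theorem D]
(i) The one-sided transformations are exact and weakly rationally ergodic. Apply theorem A(iii), and then (F4).

(ii) In every case there are $\Om\in R(T)$ and $\e>0$ such that, with $m(\Om)=1$, the sequence $(1,\e u_1(\Om),\e u_2(\Om),\dots)$ is an aperiodic, recurrent renewal sequence. For Markov shifts take $\Om=[s]$ and $\e=1$. For towers use lemma 7.1. For natural extensions use (F4). The partial sums of this sequence are asymptotic to $\e a_n(T)$.

If $\liminf a_{2n}(T)/a_n(T)>1$, theorem B(iv) gives $\liminf nu_n(\Om)/a_n(T)>0$. Theorem C(i) then applies with $v=u(\Om)$. Otherwise condition (b) of theorem B(iv) fails. So (a) fails too, and theorem C(ii) applies.

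(iii) We run Orey's argument \cite{O} along a set of density one. Let $\pi$ be the stationary distribution with $\pi_s=1$. By theorem B(iii) and a diagonal argument, there is a set $K$ of zero density such that $u_{n+k}/u_n\to1$ for all $k\in\Z$ as $n\to\infty$ outside $K$. All limits below are taken outside $K$.

Let ${}_sp^{(i)}_{r,t}$ be the probability of going from $r$ to $t$ in $i$ steps, avoiding $s$ in between. Then $\sum_{i\ge1}{}_sp^{(i)}_{r,s}=1$ and $\sum_{j\ge1}{}_sp^{(j)}_{s,t}=\pi_t$ (see \cite{Ch}). Decomposing paths at their first and last intermediate visits to $s$ gives
$$p^{(n)}_{r,t}\ge\sum_{i,j\ge1,\ i+j\le n}{}_sp^{(i)}_{r,s}\;u_{n-i-j}\;{}_sp^{(j)}_{s,t}.$$
By Fatou's lemma, $\liminf p^{(n+\ell)}_{r,t}/u_n\ge\pi_t$ for all states $r,t$ and all $\ell\in\Z$.

For fixed $i,j$, consider the identity
$$\frac{u_{n+\ell+i+j}}{u_n}=\sum_{r,t}p^{(i)}_{s,r}\,\frac{p^{(n+\ell)}_{r,t}}{u_n}\,p^{(j)}_{t,s}.$$
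The left side tends to $1$. The terms on the right have lower limits at least $p^{(i)}_{s,r}\pi_tp^{(j)}_{t,s}$, and these numbers sum to $1$. So each term converges to this value. Choosing $i,j$ with $p^{(i)}_{s,r}p^{(j)}_{t,s}>0$, we get $p^{(n+\ell)}_{r,t}/u_n\to\pi_t$.

For cylinders $A$ and $B$ there are $r,t,\ell$ such that $m(A\cap T^{-n}B)=m(A)m(B)p^{(n+\ell)}_{r,t}/\pi_t$ for large $n$. This proves (iii).
\end{proof}

\section*{\S8 Closing remarks}

By \cite{BSSSW}, every rank-one transformation is weakly rationally ergodic along some subsequence, and along $\N$ if it has a bounded number of cuts. By theorem A(ii), it is rationally weakly mixing along the same sequence whenever its Cartesian square is ergodic. (For invertible transformations of non-atomic spaces, ergodicity entails conservativity.)

Ergodicity of the square in theorem A(ii) cannot be weakened to spectral weak mixing (\cite{A3}, \cite{DGPS}). Nor is it necessary. A two-sided aperiodic Markov shift with $\sum u_n^2<\infty$ has a dissipative square, and is rationally weakly mixing by theorem D.

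The lazy simple random walk on $\Z^2$ has $u_n\sim c/n$. Its shift is rationally weakly mixing and has the strong ratio limit property, yet it satisfies \eqref{neg}. So \cite[theorem A]{A2} does not extend to the index $-1$.

For general rationally weakly mixing transformations, the two parts of theorem C are not complementary, and condition (a) of theorem B(iv) on the return sequence does not imply \eqref{dens}. The rank-one example in \cite[theorem 6.1]{DGPS} shows this. It is rationally weakly mixing, with column heights $h_j=3^{cj}$ for an integer $c\ge2$, and $a_n(T)\asymp n^{1/c}$. But for large $j$, its base level has at most $7^j$ return times below $h_j/2$, so these times have zero density. We have not determined whether the dichotomy of theorem D(ii) holds for all exact, pointwise dual ergodic transformations.

\end{document}
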